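\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ch}[1]{\langle #1\rangle}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[The asymmetric form of Minkowski's theorem]{The Best Constant in the Asymmetric Form of Minkowski's Inhomogeneous Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real $m\geq 1$ let $D_m$ be the least determinant of an inhomogeneous lattice with no point in the region
$$-1<\xi\eta<m.$$
Minkowski's theorem states that $D_1=4$. The value of $D_m$ has previously been found on two short intervals and along some special sequences. We determine it for every $m$, by showing that a critical lattice can always be taken from explicit families whose continued fractions are built from the sequences $\lfloor (n+1)t\rfloor-\lfloor nt\rfloor$. For example, every integer $m\geq 7$ other than $10$ and $14$ has
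$$D_m=\frac{4m\sqrt{r(r+2)}}{4r-1},\qquad r=\left\lfloor\frac{m+1}{4}\right\rfloor .$$
For uncountably many $m$, no critical lattice comes from a rational quadratic form.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{grid} we mean a translate of a lattice in the $(\xi,\eta)$-plane. Given a real number $m\geq1$, a grid is called \emph{admissible} if none of its points satisfies
\[ -1<\xi\eta<m, \tag{1.1}\]
and the \emph{critical determinant} of this region is
\[ D_m:=\inf\{\det\Gamma\;:\;\Gamma\text{ an admissible grid}\}. \tag{1.2}\]
An admissible grid of determinant $D_m$ is \emph{critical}. Since $D_{1/m}=D_m/m$, nothing is lost by taking $m\geq 1$. Minkowski's theorem on the product of two inhomogeneous linear forms says that $D_1=4$. Our aim is to evaluate $D_m$ for all $m$.

The problem arose in Davenport's work on ternary quadratic forms \cite{Dav}, where he proved that
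\[ D_m\geq 4\sqrt m. \tag{1.3}\]
Equality holds when $m=1+2/b$ for a positive integer $b$. Blaney \cite{Bla} obtained
\[ D_m\geq\sqrt{(m+1)(m+9)}\qquad (m\geq 3), \tag{1.4}\]
with equality for $m=3,7,11,\dots$. Barnes and Swinnerton-Dyer \cite{BSD} developed the divided cell algorithm and used it to evaluate $D_m$ for $21/11\leq m\leq 2.1251\ldots$. Grover and Raka \cite{GR} treated the range $3\leq m\leq 3.9437\ldots$, and gave further lower bounds for $m\geq4$. As far as we know, $D_m$ has not been evaluated on any other interval. For the corresponding homogeneous problem see Segre \cite{Seg} and Tornheim \cite{Tor}.

The answer is expressed in terms of continued fractions. Call a doubly infinite sequence of positive integers
\[ \omega=(\ldots,a_{-1},b_{-1},a_0,b_0,a_1,b_1,\ldots),\qquad\text{all $a_n$ even}, \]
a \emph{chain}, and write
\[ x_n:=[0;b_n,a_{n+1},b_{n+1},\ldots],\qquad y_n:=[0;b_{n-1},a_{n-1},b_{n-2},\ldots]. \tag{1.5}\]
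We set
\[ F_n:=a_n+x_n+y_n,\qquad
G_n:=\max\left\{\frac1{1+x_n}+\frac1{a_n-1+y_n},\ \frac1{1+y_n}+\frac1{a_n-1+x_n}\right\}, \tag{1.6}\]
and
\[ F(\omega):=\sup_nF_n,\qquad G(\omega):=\sup_nG_n,\qquad D_m(\omega):=2\max\{F(\omega),\,mG(\omega)\}. \tag{1.7}\]
For real $t$ let $s_n(t):=\lfloor (n+1)t\rfloor-\lfloor nt\rfloor$. We need the following families of chains, in which $k$ is a positive integer:
\[
\begin{array}{llll}
\cA(t): & a_n=2, & b_n=s_n(t), & t\geq 1,\\
\cA_k(t): & a_n=2, & b_{2n}=k,\ \ b_{2n+1}=s_n(t),\quad & t\geq k+1,\\
\cB(t): & a_n=4, & b_n=s_n(t), & t\geq 1,\\
\cC(t): & a_n=2s_n(t),\quad & b_n=1, & t\geq 2.
\end{array} \tag{1.8}\]

\begin{theorem}
For $1<m\leq 3$ we have
\[ D_m=\min\{D_m(\omega)\;:\;\omega=\cA(t)\text{ or }\cA_k(t)\}. \tag{1.9}\]
For $m\geq 3$ we have
\[ D_m=\min_{\omega\in\cE}D_m(\omega),\qquad \cE:=\{\cA(1)\}\cup\{\cB(t):1\leq t\leq 5\}\cup\{\cC(t):t\geq2\}. \tag{1.10}\]
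\end{theorem}

For a given $m$ only a bounded range of $k$ and $t$ matters (see (4.1)). Along each family $F$ and $G$ are strictly monotone in opposite directions, so the minimum is located by bisection on the sign of $F-mG$. For most $m\geq7$, and for all integers $m$, there is a simple closed form.

\begin{theorem}
Let $r\geq 2$ be an integer and put $\rho_r:=\sqrt{r(r+2)}$. Then
\[ D_m=\begin{cases}
\dfrac{4\rho_r\,m}{4r-1}, & \text{if }\ 4r-1\leq m\leq (4r-1)\Big(1+\dfrac1{\rho_r}\Big),\\[3ex]
4\rho_{r+1}, & \text{if }\ \dfrac{\rho_{r+1}(6r+3-2\rho_{r+1})}{\rho_{r+1}-1}\leq m\leq 4r+3.
\end{cases} \tag{1.11}\]
The first case covers every integer $m\geq7$ except $10$ and $14$. The remaining integers $m>1$ have
\[
\begin{array}{c|ccccccc}
m&2&3&4&5&6&10&14\\ \hline
\rule{0pt}{2.6ex}D_m&4\sqrt2&4\sqrt3&4\sqrt5&4\sqrt6&8\sqrt2&4\sqrt{15}&2\sqrt{95}
\end{array} \tag{1.12}\]
\end{theorem}

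The part of $[4r-1,4r+3]$ missed by (1.11) has length $O(1/r)$. No finite set of grids, and indeed no countable set, accounts for $D_m$ there, because every chain in $\cE$ is needed.

\begin{theorem}
The ratio $\mu(\omega):=F(\omega)/G(\omega)$ takes distinct values on distinct members of $\cE$, and
\[ D_{\mu(\omega)}=2F(\omega)\qquad\text{for every }\omega\in\cE. \tag{1.13}\]
If the parameter $t$ of $\omega\in\cE$ is irrational and $m=\mu(\omega)$, then there is no critical grid on whose lattice $\xi\eta$ is proportional to a form with rational coefficients.
\end{theorem}

Both ends of the interval in \cite{BSD} are visible in (1.8). We have $\mu(\cA_1(7))=21/11$, while $\mu(\cA_1(t))\to2.1251\ldots$ as $t$ increases to $4$. The chains $\cB(t)$ with $4<t<5$ have $3.83<\mu<3.90$, which is inside the range of \cite{GR}. Our proof does not use \cite{GR}, and we have not compared the two evaluations there.

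These theorems follow from the structural results of Section 3. The reduction to symmetric grids by means of divided cells is the method of \cite{BSD}, which we carry out for all $m$. The main new step is the solution of the resulting extremal problem for chains.

\section{Notation}

We write $Q(\xi,\eta):=\xi\eta$. Shifting or reversing a chain does not change $F$ or $G$. We say that $\omega'$ \emph{dominates} $\omega$ if $F(\omega')\leq F(\omega)$ and $G(\omega')\leq G(\omega)$. Note that $x_n$ and $y_n$ increase with each $a_j$ they involve and decrease with each $b_j$.

Let $\ch{a,b}$ be the chain with $a_n=a$ and $b_n=b$ for all $n$. Here $x_n=y_n=x$ with $x(a+x)=a/b$, so that
\[ F\ch{a,b}=\sqrt{a^2+4a/b},\qquad G\ch{a,b}=\frac{F\ch{a,b}}{a-1+a/b}. \tag{2.1}\]
In particular $\cA(1)=\ch{2,1}$ has $F=2\sqrt3$ and $G=2/\sqrt3$.

A chain is \emph{alternating} if $a_n=2$ and $b_{n+1}=b_{n-1}$ for all $n$. Up to a shift, these chains all occur in (1.8). Suppose that the $b_n$ are alternately $B-1$ and $C-1$. Then, in a suitable order, the numbers $\alpha=x_n/(2+x_n)$ and $\bar\alpha=y_n/(2+y_n)$ satisfy $2B\alpha=2C\bar\alpha=1+\alpha\bar\alpha$. Since $F$ and $G$ are the two numbers $2(1-\alpha\bar\alpha)/\big((1\mp\alpha)(1\mp\bar\alpha)\big)$, we get
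\[ F=\frac{2R}{1-\sigma},\qquad G=\frac{2R}{1+\sigma},\qquad\text{where}\quad R:=\sqrt{1-\frac1{BC}},\quad\sigma:=\frac1{2B}+\frac1{2C}. \tag{2.2}\]

We attach a grid to a chain $\omega$ and a number $\delta>0$ as follows. Choose positive $\xi_n,\eta_n$ with
\[ \xi_0\eta_0F_0=\delta,\qquad y_{n+1}\xi_{n+1}=(a_n+y_n)\xi_n,\qquad (a_{n+1}+x_{n+1})\eta_{n+1}=x_n\eta_n, \]
and put
\[ e_n:=(\xi_n,-\eta_n),\qquad g_n:=((a_n+y_n)\xi_n,\ x_n\eta_n). \tag{2.3}\]
From (1.5),
\[ g_n=g_{n-1}+a_ne_n,\qquad e_{n+1}=e_n+b_ng_n. \tag{2.4}\]
Hence $\Lambda:=\Z e_n+\Z g_n$ does not depend on $n$, and has determinant $\xi_n\eta_nF_n=\delta$. As the $a_n$ are even, the grid
\[ \Gamma(\omega,\delta):=\{ie_n+jg_n\;:\;i,j\in\Z,\ i\text{ odd}\} \tag{2.5}\]
does not depend on $n$ either. It has determinant $2\delta$, and is defined up to the maps $(\xi,\eta)\mapsto(c\xi,\eta/c)$, $c>0$.

We use two known results. The first is due to Delone \cite{Del}; see also \cite[\S2]{BSD}.

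\begin{lemma}
A grid of determinant $\Delta$ with no point on either axis has a \emph{divided cell}. That is, it contains points $P_1,P_2,P_3,P_4$, with $P_i$ in the $i$th quadrant, which are the successive vertices of a parallelogram of area $\Delta$.
\end{lemma}

The second comes from the theory of balanced sequences of Morse and Hedlund \cite{MH}; see \cite[\S2.1]{Lot}. We write $s(t)$ for the sequence $(s_n(t))_{n\in\Z}$.

\begin{lemma}
Let $s$ be a doubly infinite sequence of zeros and ones. Either there is a finite, possibly empty, word $w$ such that both $0w0$ and $1w1$ occur in $s$, or there is a $t\in[0,1]$ such that every finite block of $s(t)$ occurs in $s$.
\end{lemma}

\section{More precise results}

Define $L(m)>0$ by
\[ L(m)^2:=\min_{0\leq\tau\leq m+1}\big(16\tau+(2m+2-\tau)^2\big)=
\begin{cases}4(m+1)^2,&\text{if }1\leq m\leq3,\\ 32(m-1),&\text{if }3\leq m\leq 7,\\ (m+1)(m+17),&\text{if }m\geq7.\end{cases} \tag{3.1}\]
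Thus $L(m)\leq2(m+1)$. Every admissible grid of nearly least determinant comes from a chain:

\begin{theorem}
Let $m>1$.
\begin{itemize}
\item[(i)] The grid $\Gamma(\omega,\delta)$ is admissible if and only if $2\delta\geq D_m(\omega)$.
\item[(ii)] Every admissible grid of determinant less than $L(m)$ has the form $\Gamma(\omega,\delta)$.
\item[(iii)] There is a chain with $D_m(\omega)<L(m)$.
\end{itemize}
\end{theorem}

The extremal problem for chains can be solved without reference to $m$:

\begin{theorem}
Every bounded chain is dominated by one of the chains (1.8), and every periodic chain by a periodic one of them. Along $\cA(t)$, $\cA_k(t)$ and $\cB(t)$, the function $F$ strictly decreases and $G$ strictly increases with $t$. Along $\cC(t)$ the reverse holds.
\end{theorem}

Close to Minkowski's case the alternating chains suffice, and (1.9) becomes a problem about sums of two unit fractions.

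\begin{theorem}
There is an $m_1>1$ such that for $1<m\leq m_1$
\[ D_m=\min_{B,C\geq2}\ 8\sqrt{BC(BC-1)}\,\max\left\{\frac1{2BC-B-C},\ \frac m{2BC+B+C}\right\}, \tag{3.2}\]
where $B$ and $C$ are integers. Moreover $D_m=4\sqrt m+O((m-1)^{5/2})$ as $m\to1$.
\end{theorem}

\section{Proofs}

We first deduce Theorems 1, 2 and 3 from Theorems 4 and 5, which are proved afterwards.

\section*{Proof of Theorem 1}

By Theorem 4 we have $D_m=\inf_\omega D_m(\omega)<2(m+1)$. Suppose that $D_m(\omega)\leq 2K<2(m+1)$. Then $a_n+y_n<K$, and so $K/m\geq G_n>1-x_n+1/m$. Hence
\[ a_n<K,\qquad b_n<\frac{m}{m+1-K}\qquad\text{for all }n. \tag{4.1}\]
The chains satisfying (4.1) form a compact set in the product topology, and $F$ and $G$ are lower semicontinuous on it. The infimum is therefore attained, and by Theorem 5 it is attained in (1.8).

If $m\leq3$ then $D_m\leq D_m\ch{2,1}=4\sqrt3<8$. So a minimizing chain has all $a_n=2$, which gives (1.9).

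Now consider the chains (1.8) outside $\cE$. If all $a_n=2$, then $x_n,y_n\leq\sqrt3-1$. If $t>5$, then $\cB(t)$ has all $b_n\geq5$ and some $b_n\geq6$, so its value of $G$ exceeds $\frac67+\frac5{16}$. In both cases
\[ G(\omega)\geq 2/\sqrt3. \tag{4.2}\]
For $m\geq3$ this gives $D_m(\omega)\geq4m/\sqrt3=D_m\ch{2,1}$, and (1.10) follows. \qed

\section*{Proofs of Theorems 2 and 3}

Order $\cE$ by taking first $\cA(1)$, then $\cB(t)$ as $t$ decreases from $5$ to $1$, and then $\cC(t)$ as $t$ increases from $2$. Here $\cB(1)=\cC(2)$. By (2.1) the chain $\cB(5)$ has $F>4$ and $G=4\sqrt{30}/19<2/\sqrt3$. So, by Theorem 5, $F$ strictly increases and $G$ strictly decreases along the whole of $\cE$. Thus $\mu$ increases strictly from $\mu(\cA(1))=3$. When $m=\mu(\omega)$ every other member of $\cE$ has a larger $F$ or a larger $G$ than $\omega$, and (1.13) follows from (1.10).

Let $t$ be irrational and $m=\mu(\omega)$. By Theorem 4 a critical grid has the form $\Gamma(\omega',\delta)$, where $\omega'$ dominates $\omega$. In the notation belonging to $\omega'$,
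\[ Q(ie_0+jg_0)=\xi_0\eta_0\,\big(i+(a_0+y_0)j\big)(x_0j-i). \tag{4.3}\]
If this is proportional to a rational form, then $x_0$ and $-(a_0+y_0)$ are conjugate quadratic irrationals. So $\omega'$ is periodic, by Galois' theorem on purely periodic continued fractions. By Theorem 5 some periodic chain from (1.8) then dominates $\omega$. This chain lies in $\cE$ by (4.2), and differs from $\omega$. But no member of $\cE$ dominates another. This proves Theorem 3.

For Theorem 2, note that $\cC(r)=\ch{2r,1}$ has
\[ x_n=y_n=\rho_r-r,\qquad F=2\rho_r,\qquad G=\frac{2\rho_r}{4r-1}. \]
Earlier members of $\cE$ have larger $G$. Later members have all $a_n\geq2r$ and some $a_n\geq2r+2$, so they have $F\geq2\rho_r+2$. Hence $D_m=2mG(\cC(r))$ whenever $2\rho_r\leq mG(\cC(r))\leq2\rho_r+2$. This is the first case of (1.11).

If $r\leq t<r+1$, then $\cC(t)$ has all $a_n\leq 2r+2$ and some $a_n=2r$. So $x_n,y_n\leq\rho_{r+1}-r-1$, and
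\[ G(\cC(t))\geq\frac1{\rho_{r+1}-r}+\frac1{\rho_{r+1}+r-2}=\frac{2(\rho_{r+1}-1)}{6r+3-2\rho_{r+1}}. \]
The same bound then holds for all members preceding $\cC(r+1)$, and this gives the second case.

We have $(4r-1)/\rho_r>2$ for $r\geq2$, and $(4r-1)/\rho_r>3$ for $r\geq4$. So the first case covers all integers $m\geq7$ but $10$ and $14$. The second case with $r=2$ covers $9.78\leq m\leq11$. The chain $\cC(7/2)$ has $x_n=y_n=\frac12\sqrt{95}-4$ when $a_n=8$, and $x_n=y_n=\frac25\sqrt{95}-3$ when $a_n=6$. So it has $F=\sqrt{95}$ and $G=\sqrt{95}/14$, and (1.13) gives $D_{14}$. In the same way $\ch{2,1}$, $\ch{4,4}$ and $\ch{4,2}$ give $D_3$, $D_4$ and $D_5$, while $D_2$ follows from $\ch{2,2}$ and (1.3).

Finally, for $t>1$ the chain $\cB(t)$ has some $x_n<5/11$ and all $y_n<5/6$. Hence every member of $\cE$ preceding $\cB(1)$ has
\[ 6G>6\left(\tfrac{11}{16}+\tfrac6{23}\right)>4\sqrt2=F(\cB(1)), \]
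and $D_6=8\sqrt2$. \qed

\section*{Lemmas for Theorem 4}

\begin{lemma}
The form $Q$ does not vanish on $\Gamma(\omega,\delta)$. The infimum of its positive values is $\delta/G(\omega)$, and the supremum of its negative values is $-\delta/F(\omega)$.
\end{lemma}

\begin{proof}
The first claim follows from (4.3), as $x_0$ and $y_0$ are irrational. By symmetry in the origin we need only consider the first and fourth quadrants. Since $\xi_{n+1}>2\xi_n$ and $\eta_{n+1}<\eta_n/2$, the directions of $e_n$ and $g_n$ tend to the axes as $n\to\pm\infty$.

The vectors $g_{n-1}+ke_n$, $0\leq k\leq a_n$, therefore divide the open first quadrant into cones, each spanned by a basis of $\Lambda$. Exactly one vector of such a basis lies in the grid, namely the one with $k$ odd. A grid point in the cone is a non-negative integer combination of the basis, in which this vector has an odd coefficient. So its value of $Q$ is at least that of this vector. Now
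\[ \frac{\delta}{Q(g_{n-1}+ke_n)}=\frac1{k+y_n}+\frac1{a_n-k+x_n} \]
is convex in $k$, and its maximum over odd $k$ is $G_n$.

In the same way the vectors $e_n+kg_n$, $0\leq k\leq b_n$, divide the fourth quadrant. At a point of $\Lambda$ there, $|Q|$ is at least its value at one of these vectors. Since $|Q(e_n+kg_n)|$ is concave in $k$, it is least at $e_n$ or $e_{n+1}$. These are grid points, and $Q(e_n)=-\delta/F_n$.
\end{proof}

\begin{lemma}
Let $P_1,\dots,P_4$ be a divided cell of an admissible grid of determinant $\Delta<L(m)$. Then $g:=P_1-P_2=P_4-P_3$ lies in the open first quadrant. Moreover the lines $P_1P_2$ and $P_3P_4$ contain the same number of grid points with $Q<0$.
\end{lemma}

\begin{proof}
The first coordinate of $g$ is positive. The two lines meet the $\eta$-axis at points $(0,c)$ and $(0,-c')$ with $c,c'>0$. Put $\gamma:=Q(g)$ and $M:=m+1$. At the points $(0,c)+zg$ and $(0,-c')-zg$, the values of $Q$ are
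\[ uz+\gamma z^2\quad\text{and}\quad u'z+\gamma z^2,\qquad\text{where } u,u'>0,\quad u+u'=\Delta. \]
On each line the grid points correspond to a coset of $\Z$ in the variable $z$, and $Q$ takes both signs on them.

If $\gamma=0$, then $u=Q(P_1)-Q(P_2)\geq M$, and likewise $u'\geq M$. This contradicts $\Delta<2M$.

Suppose that $\gamma=-h<0$, and that $Q>0$ at exactly $n$ grid points of the first line. The interval of $z$ on which $Q\geq m$ has length at least $n-1$. The interval on which $Q>-1$ contains no further grid point, so it has length at most $n+1$. That is,
\[ u^2-4hm\geq(n-1)^2h^2,\qquad u^2+4h\leq(n+1)^2h^2. \]
Subtracting gives $h\geq M/n$, whence
\[ u^2\geq\frac{M(4mn+(n-1)^2M)}{n^2}=M^2+\frac{M(2n(m-1)+M)}{n^2}>M^2. \]
The same holds for $u'$, and again $\Delta>2M$. Thus $\gamma>0$.

Now let $n$ and $n'$ count the grid points with $Q<0$ on the two lines, and suppose, say, that $n'>n$. The same reasoning gives
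\[ u^2-4\gamma\geq(n-1)^2\gamma^2,\qquad u^2+4\gamma m\leq(n+1)^2\gamma^2,\qquad u'^2-4\gamma\geq n^2\gamma^2. \]
So $\gamma\geq\tau:=M/n$, and by the triangle inequality
\[ \Delta^2\geq\left(\sqrt{4\tau+(n-1)^2\tau^2}+\sqrt{4\tau+n^2\tau^2}\right)^2\geq16\tau+(2M-\tau)^2\geq L(m)^2, \]
a contradiction.
\end{proof}

\section*{Proof of Theorem 4}

Part (i) is immediate from Lemma 3.

For (ii), Lemma 1 gives a divided cell. Write its vertices as $P_1,P_3=p\pm w$ and $P_4,P_2=p\pm e$. Then $w$ lies in the first quadrant, $e$ lies in the fourth, and $g=w+e$. Let $n$ be the number in Lemma 4. The negative points on the two lines are $P_4+kg$ and $P_2-kg$ with $0\leq k<n$. So we obtain a new divided cell with the same centre $p$ by taking $e'=e+(n-1)g$ and $w'=e+ng$. With $g'=w'+e'$ this step reads
\[ e'=e+(n-1)g,\qquad g'=g+2e'. \tag{4.4}\]
Under this step the first coordinate of $e$ does not decrease, and the first coordinate of $w$ grows by at least twice that of $e$. On iterating, the first coordinate of $w$ tends to infinity. The area is fixed, so the second coordinate of $e$ tends to zero. As $p\pm e$ lie on opposite sides of the $\xi$-axis, $p$ lies on that axis.

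Interchanging the coordinates shows that $p$ also lies on the $\eta$-axis. Thus $p=0$, and the grid is $e+2\Z e+\Z g$. The step with the coordinates interchanged replaces $(e,g)$ by $(e^-,g^-)$, where $g^-=w-e=g-2e$ and $e^-=e-(n-1)g^-$ for some $n\geq1$. This is the inverse of a step of the form (4.4).

We therefore have a doubly infinite sequence of pairs $(e,g)$, linked by (4.4), with $e$ in the fourth quadrant and $g$ in the first. Every run of steps with $n=1$ is finite, because $g+2ke$ leaves the first quadrant when $|k|$ is large. Merging each such run with the step before it gives relations (2.4), with $a_n$ even and $a_n,b_n>0$. Let $x_n'$ be the ratio of the second coordinates of $g_n$ and $-e_n$, and $y_n'$ the ratio of the first coordinates of $g_{n-1}$ and $e_n$. These positive numbers satisfy
\[ \frac1{x_n'}=b_n+\frac1{a_{n+1}+x'_{n+1}},\qquad\frac1{y'_{n+1}}=b_n+\frac1{a_n+y'_n}. \]
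So they are the continued fractions (1.5), and the grid has the form (2.5).

For (iii) suppose first that $m\leq 3$, so that $\lambda:=(m-1)/(m+1)$ lies in $(0,\frac12]$. By (2.2), an alternating chain has $D_m(\omega)<2(m+1)$ exactly when $R(1-\lambda)<1-\sigma$ and $R(1+\lambda)<1+\sigma$. Since $1/R>1+1/(2BC)$, this holds if
\[ \sigma-\frac{1-\sigma}{2BC}\leq\lambda\leq\sigma+\frac{1+\sigma}{2BC}. \tag{4.5}\]
Take $(B,C)=(2,2),(2,3),(3,3),(3,4),\ldots$, so that $\sigma$ decreases from $\frac12$ to $0$. In each of the steps $(B,B)\to(B,B+1)\to(B+1,B+1)$ it drops by $1/(2B(B+1))$. The first drop is covered by the interval (4.5) for $(B,B+1)$. The second is covered because $\sigma\leq\frac12$ gives
\[ \frac{1-\sigma}{2B(B+1)}+\frac1{2(B+1)^2}\geq\frac1{2B(B+1)}. \]
So the intervals (4.5) cover $(0,\frac12]$.

On the ranges $3<m\leq\frac92$, $\frac92<m\leq5$ and $5<m\leq7$ we use $\ch{2,1}$, $\ch{4,2}$ and $\ch{4,1}$ respectively. They give $D_m(\omega)^2=16m^2/3$, $96$ and $128$, in each case less than $32(m-1)$.

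For $m>7$ choose an even $a\geq4$ such that $m_0:=2a-1$ satisfies $|m-m_0|\leq2$. Then $\omega=\ch{a,1}$ has
\[ D_m(\omega)^2=(m_0+1)(m_0+9)\max\{1,m^2/m_0^2\}\leq\max\{(m+3)(m+11),\ m^2+13m+15\}, \]
and this is less than $(m+1)(m+17)$. \qed

\section*{Lemmas for Theorem 5}

We begin with an extremal property of the sequences $s(t)$. One-sided properties of this kind are well known (see for instance \cite{BD}). We need a version that weighs the past and the future together.

For a finite word $w$, let $[w]$ be the set of one-sided sequences of zeros and ones that begin with $w$. Call a bounded real function $\phi$ of such sequences \emph{separated} if, for every $w$,
\[ \inf\phi[w1]-\sup\phi[w0]>\max\{\operatorname{diam}\phi[w0],\ \operatorname{diam}\phi[w1]\}. \tag{4.6}\]
Such a function is continuous and increases in the lexicographic order. A \emph{weight} $\Phi$ is given by two separated functions $\phi$ and $\psi$. To a doubly infinite sequence $s$ it assigns the numbers
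\[ \Phi_n(s):=\phi(s_{n-1}s_{n-2}\ldots)+\psi(s_ns_{n+1}\ldots),\qquad\Phi^+(s):=\sup_n\Phi_n(s),\qquad\Phi^-(s):=\inf_n\Phi_n(s). \]
We call the two arguments the \emph{past} and the \emph{future} at the cut $n$. By continuity $\Phi^\pm(s)$ depend only on the finite blocks of $s$. Interchanging the letters $0$ and $1$ and changing sign takes weights to weights. It exchanges the roles of $\Phi^+$ and $\Phi^-$, and the blocks of $s(t)$ with those of $s(1-t)$. We refer to this as complementation.

\begin{lemma}
Let $\Phi$ be a weight.
\begin{itemize}
\item[(i)] We have $\Phi^+(s)>\Phi^+(s(\frac12))$ if and only if $s$ contains $11$. Likewise $\Phi^-(s)<\Phi^-(s(\frac12))$ if and only if $s$ contains $00$.
\item[(ii)] Let $S$ be the substitution $0\mapsto0$, $1\mapsto01$. There are weights $\Phi'$ and $\Phi''$ such that, for every $s$, the numbers $\Phi_n(Ss)$ are exactly the numbers $\Phi_n'(s)$ and $\Phi_n''(s)$, $n\in\Z$.
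\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p=0101\ldots$ and $q=1010\ldots$. The values of $\Phi_n$ on $s(\frac12)$ are $\phi(p)+\psi(q)$ and $\phi(q)+\psi(p)$. If $s$ does not contain $11$, then at each cut one side is at most $p$ and the other is at most $q$. So $\Phi^+(s)\leq\Phi^+(s(\frac12))$.

Suppose that $s_n=s_{n+1}=1$, and consider the cuts $n$ and $n+1$. One of the two pasts lies in $[1]$, while $p\in[0]$. By (4.6) the sum of their $\phi$-values exceeds $2\phi(p)$. Both futures lie in $[1]$ and one of them lies in $[11]$, while $q\in[10]$. So the sum of their $\psi$-values exceeds $2\psi(q)$. Hence $\Phi^+(s)>\phi(p)+\psi(q)$. The cuts $n+1$ and $n+2$ give $\Phi^+(s)>\phi(q)+\psi(p)$ in the same way. The claim for $\Phi^-$ follows by complementation.

(ii) Let $\tilde S$ be the substitution $0\mapsto0$, $1\mapsto10$, so that $Sp=0\tilde Sp$ for every one-sided sequence $p$. Every cut of $Ss$ lies just before or just after a $0$, and every $0$ begins the image of a letter of $s$. If $s$ has past $p$ and future $f$ just before that letter, the two cuts of $Ss$ have past and future $(\tilde Sp,Sf)$ and $(Sp,\tilde Sf)$. Each of $S$ and $\tilde S$ maps $[w0]$ and $[w1]$ into $[w'0]$ and $[w'1]$ for a suitable word $w'$. So composing with them preserves (4.6).
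\end{proof}

\begin{lemma}
\begin{itemize}
\item[(i)] For each $s$ there is a $t\in[0,1]$, rational if $s$ is periodic, such that every weight satisfies $\Phi^-(s)\leq\Phi^-(s(t))$ and $\Phi^+(s(t))\leq\Phi^+(s)$.
\item[(ii)] For every weight, $\Phi^+(s(t))$ and $\Phi^-(s(t))$ strictly increase with $t\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<t\leq 1$ the ones of $s(t)$ are in the positions $\lceil k/t\rceil-1$, $k\in\Z$. It follows that $Ss(t)$ is a shift of $s(t/(1+t))$, and this is also true for $t=0$.

(i) In the second case of Lemma 2 the claim holds by continuity. In the first case we show, by induction on the length of $w$, that it holds with a rational $t$. If $s$ contains both $00$ and $11$, in particular if $w$ is empty, we take $t=\frac12$ by Lemma 5(i). Otherwise we may assume by complementation that $11$ does not occur. Then $s=Ss'$ for some $s'$. The word $w$ begins and ends with $0$, so $w=(Sw')0$ for a shorter word $w'$, and both $0w'0$ and $1w'1$ occur in $s'$. If $t'$ serves for $s'$, then $t'/(1+t')$ serves for $s$ by Lemma 5(ii).

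(ii) Let $t<t'$. We use induction on the least denominator of a fraction strictly between them. If $t<\frac12<t'$, then $s(t)$ contains $00$ but not $11$, and $s(t')$ contains $11$ but not $00$. So Lemma 5(i) applies. Otherwise we may assume by complementation that $t'\leq\frac12$. Lemma 5(ii) then reduces us to the pair $t/(1-t)$, $t'/(1-t')$, for which the least denominator is smaller.
\end{proof}

Call a chain \emph{binary} if, up to a shift, it arises from one of the four lines of (1.8) on replacing $s(t)$ by an arbitrary sequence with values in $\{j,j+1\}$. Here $j$ is an integer in the range allowed for $t$.

\begin{lemma}
A binary chain is dominated by a member of the corresponding family (1.8), which can be taken periodic if the chain is periodic. The monotonicity claims of Theorem 5 hold.
\end{lemma}

\begin{proof}
Fix the family and $j$. Code each variable entry by $1$ if it is the smaller $b$ or the larger $a$, and by $0$ otherwise. At a cut of the code, let $Z^-$ and $Z^+$ be the continued fractions, greater than $1$, obtained by reading the chain outwards from the nearest variable entry on the left and on the right. Then
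\[
\begin{array}{ll}
\cA,\ \cB:& y_n=1/Z^-,\quad x_n=1/Z^+;\\[.5ex]
\cA_k:& y_{2n}=1/Z^-,\quad x_{2n}=[0;k,2,Z^+],\quad y_{2n+1}=[0;k,2,Z^-],\quad x_{2n+1}=1/Z^+;\\[.5ex]
\cC:& a_n+y_n=Z^-,\quad x_n=[0;1,Z^+],\quad y_{n+1}=[0;1,Z^-],\quad a_{n+1}+x_{n+1}=Z^+.
\end{array}\]
So $F_n$, and the negatives of the two expressions in $G_n$, are each the sum of a M\"obius function of $Z^-$ and a M\"obius function of $Z^+$ at a suitable cut. Each summand increases when a $0$ in its argument is changed to a $1$. By Lemma 6 it suffices to show that the summands are separated.

On $[w]$ a summand is a M\"obius function of the complete quotient $Z$ that starts at the first undetermined entry. The fractional part of $Z$ lies in $(\frac13,\frac12)$ for $\cA$ and $\cA_k$, in $(\frac15,\frac14)$ for $\cB$, and in $(\frac45,1)$ for $\cC$. So the values of $Z$ on $[w0]$ and $[w1]$ lie in two intervals whose distance apart is at least five times the length of either.

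For $Z_1<Z_2<Z_3$, a M\"obius map with pole $\pi<Z_1$ multiplies the ratio $(Z_3-Z_2)/(Z_2-Z_1)$ by $(Z_1-\pi)/(Z_3-\pi)$. An affine map preserves this ratio. In the first three families $j<Z<j+2$ and any pole has $\pi\leq0$. In the last, $4\leq 2j<Z<2j+3$ and any pole has $\pi\leq1$. So the factor lies between $\frac13$ and $1$, and (4.6) follows.
\end{proof}

It remains to reduce a general chain to a binary one.

\begin{lemma}
If $A:=\max a_n$ is finite and $A\geq6$, then $\omega$ is binary or is dominated by $\ch{A-2,1}$.
\end{lemma}

\begin{proof}
The chain $\ch{A-2,1}$ has $F=\sqrt{A^2-4}<F(\omega)$ and $G=G^*:=\sqrt{A^2-4}/(2A-5)$. If some $b_n\geq2$, then $G(\omega)>\frac23+\frac1A$. This exceeds $G^*$, directly for $A=6,8$, and because $G^*<\frac23$ for $A\geq10$. So suppose that all $b_n=1$. Then
\[ \frac1{1+x_n}=\frac12+\frac1{4(a_{n+1}+x_{n+1})+2}, \]
and the same identity holds for $\ch{A-2,1}$. If some $a_n\leq A-4$ we obtain
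\[ G(\omega)>\frac12+\frac1{4A+6}+\frac1{A-4}>\frac12+\frac1{4A-6}+\frac1{A-3}>G^*. \]
Otherwise $\omega$ is binary.
\end{proof}

\begin{lemma}
If $\max a_n=4$, then $\omega$ is binary or is dominated by $\ch{2,1}$ or by some $\ch{4,b}$.
\end{lemma}

\begin{proof}
All the $x_n$ and $y_n$ are less than $\frac56$. As $F(\omega)>4$, we may assume that $G(\omega)<2/\sqrt3$, since otherwise $\ch{2,1}$ dominates.

Suppose that some $a_n=2$. Reversing the chain if necessary, we may take $a_n=2$ and $a_{n+1}=4$. If $b_n\geq2$, then $G_n>\frac23+\frac6{11}>2/\sqrt3$. So $b_n=1$. Then $F_{n+1}>\frac{14}3$ and $G_n>\frac{12}{11}$. Hence $\omega$ is dominated by $\ch{4,3}$, which has $F=4.618\ldots$ and $G=1.065\ldots$.

Now let all $a_n=4$, so that $1/x_n$ and $1/y_{n+1}$ lie between $b_n+\frac15$ and $b_n+\frac14$. Write $z_b$ for the value of $x_n$ in $\ch{4,b}$. Let $b$ be least with $4+2z_b\leq F(\omega)$, and put $z=z_b$. If $b\geq2$, then
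\[ x_n+y_n<2z_{b-1}<\frac{2}{b-4/5}\qquad\text{for all }n. \tag{4.7}\]
In particular $b\leq20$, since otherwise $G_n>\frac{10}{11}+\frac{10}{31}>2/\sqrt3$.

Suppose that some $b_n\geq b+1$, and write $x=x_n$, $y=y_n$, so that $x<z$. We claim that $G_n\geq\frac1{1+z}+\frac1{3+z}$, in which case $\ch{4,b}$ dominates $\omega$. By convexity it is enough that
\[ y-z\leq\left(\frac{3+z}{1+z}\right)^2(z-x). \tag{4.8}\]
For $b\leq2$ the squared factor exceeds $4$, while $y-z<\frac56-\frac49<0.4$ and $z-x>\frac49-\frac5{16}>0.1$. For $b\geq3$ the factor exceeds $6$, and
\[ \frac{z_{b-1}-z}{z-x}<\frac{\frac1{b-4/5}-\frac1{b+1/4}}{\frac1{b+1/4}-\frac1{b+6/5}}=\frac{21}{19}\cdot\frac{b+6/5}{b-4/5}<\frac52. \]
So (4.7) gives $y-z<2(z_{b-1}-z)+(z-x)<6(z-x)$. This proves (4.8).

We may therefore assume that all $b_n\leq b$. If some $b_n\leq b-2$, then with $c=b-\frac34<20$ we have
\[ x_n+y_n>\frac1{c-1}+\frac1{c+1}>\frac2{c-1/20}, \]
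contrary to (4.7). So $\omega$ is binary.
\end{proof}

In the last three lemmas all $a_n=2$. Put $X_n:=1/x_n$ and $Y_n:=1/y_n$, so that
\[ X_n=b_n+\theta(X_{n+1}),\qquad Y_n=b_{n-1}+\theta(Y_{n-1}),\qquad\theta(Z):=\frac12-\frac1{4Z+2}. \tag{4.9}\]
For $Z>1$ we have $\frac13<\theta(Z)<\frac12$. Also
\[ F_n=2+W_0(X_n,Y_n),\qquad G_n=2-W_1(X_n,Y_n),\qquad W_i(X,Y):=\frac1{X+i}+\frac1{Y+i}. \]
On an alternating chain $W_0$ and $W_1$ do not depend on $n$. Such a chain therefore dominates $\omega$ if its $W_0$ is at most that at some index of $\omega$, and its $W_1$ is at least that at some index of $\omega$. Call a chain \emph{tame} if $|b_{n+1}-b_{n-1}|\leq1$ for all $n$.

\begin{lemma}
A chain with all $a_n=2$ which is not tame is dominated by an alternating chain.
\end{lemma}

\begin{proof}
We may assume that $b_{n+1}\geq b_{n-1}+2$. Put $b=b_n$, $U=X_{n+1}$ and $V=Y_n$. The pairs $(X,Y)$ at the indices $n$ and $n+1$ are $(b+\theta(U),V)$ and $(U,b+\theta(V))$. For an integer $j$ with $b_{n-1}<j<b_{n+1}$, the alternating chain with entries $b$ and $j$ has the pair $(b+\theta(T),T)$, where $T=T_j$ lies in $(j+\frac13,j+\frac12)$. Set
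\[ \kappa_i:=\frac{\frac1{T+i}-\frac1{U+i}}{\frac1{V+i}-\frac1{T+i}}=\frac{(U-T)(V+i)}{(T-V)(U+i)},\qquad\text{so that }\kappa_1\geq\kappa_0. \]
For $Z>1$ and $i=0,1$, the derivative of $1/(b+\theta(Z)+i)$ with respect to $1/(Z+i)$ is
\[ \frac{(Z+i)^2}{(2Z+1)^2(b+\theta(Z)+i)^2}<\frac17. \]
Hence
\begin{align*}
W_0(b+\theta(U),V)-W_0(b+\theta(T),T)&\geq\left(\frac1V-\frac1T\right)\left(1-\frac{\kappa_0}7\right),\\
W_1(b+\theta(T),T)-W_1(U,b+\theta(V))&\geq\left(\frac1{V+1}-\frac1{T+1}\right)\left(\kappa_1-\frac17\right).
\end{align*}
So it suffices to find $j$ with $\frac17\leq\kappa_0\leq7$.

In the increasing list formed by $V$, the $T_j$ and $U$, consecutive terms differ by between $\frac56$ and $\frac76$. For the least $j$ this gives $\kappa_0>\frac57\cdot\frac V{V+2}>\frac27$. Take the largest $j$ with $\kappa_0\geq\frac17$. If $j=b_{n+1}-1$, then $\kappa_0<\frac75$. Otherwise $\kappa_0$ is less than $(12/5)^2$ times its value at $j+1$, and so is less than $1$.
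\end{proof}

The \emph{type} of the index $n$ is the unordered pair $\{b_{n-1},b_n\}$. Write $\{b,c\}\succ\{b',c'\}$ if $W_0$ and $W_1$ are both larger at every index of the first type than at every index of the second, the indices being taken in arbitrary tame chains. Every type occurs in an alternating chain, so this relation is transitive.

\begin{lemma}
We have $\{b,c\}\succ\{b,c+1\}$ for all $b$ and $c$, and $\{b,c+1\}\succ\{b+1,c\}$ when $c>b$.
\end{lemma}

\begin{proof}
In a tame chain, the pair at an index of type $\{b,c\}$ has the form $(b+\theta(Z),c+\theta(Z'))$, up to order. Here $\lfloor Z\rfloor$ is within $1$ of $c$, and $\lfloor Z'\rfloor$ is within $1$ of $b$.

Let $(X,Y)$ and $(X',Y')$ have integer parts $(b,c)$ and $(b,c+1)$. Then
\[ \frac1{Y+i}-\frac1{Y'+i}>\frac{5}{6(c+\frac32)(c+\frac73)},\qquad
X-X'<\theta(c+\tfrac32)-\theta(c+\tfrac13)=\frac7{24(c+\frac56)(c+2)}. \]
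The first bound exceeds the second. As $X,X'>1$, it follows that $W_i(X,Y)>W_i(X',Y')$.

Now let the integer parts be $(b,c+1)$ and $(b+1,c)$, with $c>b$. The arguments of $\theta$ in $X'$ and $Y'$ exceed $b+\frac13$. So with $\varepsilon=1/(4b+3)$ we have $X'-X>1-\varepsilon$ and $0<Y-Y'<1+\varepsilon$. Since $Y>X'$ and $Y'>X+\frac56$,
\[ \frac{(Y+i)(Y'+i)}{(X+i)(X'+i)}>1+\frac{5}{6b+9}\geq1+\frac1{2b+1}=\frac{1+\varepsilon}{1-\varepsilon}>\frac{Y-Y'}{X'-X}. \]
This again says that $W_i(X,Y)>W_i(X',Y')$.
\end{proof}

\begin{lemma}
A bounded chain with all $a_n=2$ is binary or is dominated by an alternating chain.
\end{lemma}

\begin{proof}
Suppose that no alternating chain dominates $\omega$. Then $\omega$ is tame by Lemma 10, and no type lies strictly between two types occurring in $\omega$ in the order $\succ$. Let $p=\min b_n$ and $q=\max b_n$. If $q\leq p+1$ then $\omega$ is binary, so let $q\geq p+2$. By the neighbours of $b_n$ we mean $b_{n\pm1}$. We apply Lemma 11 three times.

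Some type $\{p,c'\}$ with $c'\leq q$ occurs. If an entry $q$ had a neighbour $c>p$, we would have
\[ \{p,c'\}\succeq\{p,q\}\succ\{p+1,q-1\}\succ\{c,q\}. \]
So all the neighbours of $q$ equal $p$, and the type $\{p,q\}$ occurs.

If an entry $p$ had a neighbour $c\leq q-2$, we would have $\{p,c\}\succ\{p,q-1\}\succ\{p,q\}$. So all the neighbours of $p$ equal $q-1$ or $q$. The type $\{p,q-1\}$ does occur, as $\omega$ is not itself alternating.

If an entry $q-1$ had a neighbour $c>p$, we would have
\[ \{p,q-1\}\succ\{p,q\}\succ\{p+1,q-1\}\succeq\{c,q-1\}. \]
So all the neighbours of $q-1$ equal $p$. Thus every second $b_n$ is $p$, and the others are $q-1$ or $q$. This is a binary chain belonging to $\cA_p$.
\end{proof}

\section*{Proof of Theorem 5}

By Lemmas 8, 9 and 12, a bounded chain is binary or is dominated by a periodic member of (1.8). Lemma 7 deals with the binary chains and gives the monotonicity. \qed

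\section*{Proof of Theorem 6}

Let $\lambda=(m-1)/(m+1)$ be small. In (2.2) take $B=N-d$ and $C=N+d$, where
\[ N=\lceil1/\lambda\rceil,\qquad d=\left\lfloor\sqrt{N(N-1/\lambda)}\right\rfloor\leq\sqrt N. \]
Then $1/\sigma=N-d^2/N=1/\lambda+O(\lambda^{1/2})$, so $\sigma=\lambda+O(\lambda^{5/2})$. Also $R^2=1-\sigma^2+O(\lambda^3)$. Hence $D_m\leq4\sqrt m+O(\lambda^{5/2})$, which together with (1.3) gives the second claim.

A minimizing chain has all $a_n=2$. It satisfies $F_n\leq2\sqrt m+O(\lambda^{5/2})$ and $G_n\leq2/\sqrt m+O(\lambda^{5/2})$, uniformly in $n$. On the other hand
\[ F_nG_n=4+\frac{(x_n-y_n)^2}{(1+x_n)(1+y_n)}. \]
It follows that $F_n=2\sqrt m+O(\lambda^{5/2})$ and $x_n-y_n=O(\lambda^{5/4})$. So $x_n$ and $y_n$ are asymptotic to $\lambda$, and $b_n$ to $1/\lambda$. Now (4.9) gives
\[ \frac1{b_{n+1}+\frac12}-\frac1{b_{n-1}+\frac12}=F_{n+1}-F_n+O(\lambda^3)=O(\lambda^{5/2}). \]
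Thus $b_{n+1}-b_{n-1}=O(\lambda^{1/2})$, and for small $\lambda$ the chain is alternating. Formula (3.2) follows from (2.2). \qed

\section{Asymmetric inequalities for quadratic forms}

A real indefinite binary quadratic form $f$ of discriminant $\Delta^2$, with $\Delta>0$, is the product of two linear forms of determinant $\pm\Delta$. Its values on a translate of $\Z^2$ are therefore the values of $\xi\eta$ on a grid of determinant $\Delta$. So, for every $c>1/D_m$ and all real $u_0,v_0$, the inequality
\[ -c\,\Delta<f(u+u_0,v+v_0)<m\,c\,\Delta \tag{5.1}\]
has a solution in integers $u,v$. For $c=1/D_m$ it has none when
\[ f(u,v)=\big(2u+(a_0+y_0)v\big)(x_0v-2u),\qquad(u_0,v_0)=(\tfrac12,0), \tag{5.2}\]
where $a_0,x_0,y_0$ belong to a minimizing chain in Theorem 1. For instance $D_4=4\sqrt5$ corresponds to the fact that $v^2-5(2u+1)^2$ omits the values $0,1,2,3$.

By Theorem 3 there are uncountably many $m$ for which the extremal forms in (5.1) cannot be taken to have rational coefficients. We have not decided whether any such $m$ is itself rational.

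\end{document}
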